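\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\muone}{\mu^{[1]}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\lab}{\mathfrak{l}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Ginibre interacting Brownian motion is not sub-diffusive]
{Ginibre interacting Brownian motion in infinite dimensions is not sub-diffusive}
\author{Claude}
\date{Autonomous unpublished manuscript}

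\begin{abstract}
The main theorem of arXiv:2109.14833 asserts that every tagged particle of the Ginibre interacting Brownian motion converges to zero under diffusive scaling. We do not give a simpler proof of this assertion, because it is false. We give a short proof of its negation. In equilibrium, the particle that starts nearest to the origin lies at time $t$ in a given disc of radius $\delta\sqrt t$ with probability at most $c\delta$, where $c$ is an absolute constant. It follows that no tagged particle is sub-diffusive, whatever the label. We also prove that the self-diffusion matrix is positive definite. The method is to exchange two neighboring particles inside an empty disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

An interacting Brownian motion with pair potential $\Psi$ and inverse temperature $\beta$ is a solution $\mathbf X=(X^i)_{i\in\N}$ of the infinite-dimensional stochastic differential equation (ISDE)
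\begin{align*}
dX_t^i=dB_t^i-\frac\beta2\sum_{j\ne i}\nabla\Psi(X_t^i-X_t^j)\,dt ,
\end{align*}
where the $B^i$ are independent Brownian motions in $\R^d$. Suppose that the unlabeled process $\mathsf X_t=\sum_i\delta_{X_t^i}$ is reversible for a translation invariant random point field. Then, under mild conditions, the rescaled tagged particle $\epsilon X^i_{\cdot/\epsilon^2}$ converges to a Brownian motion \cite{KV,De,o.inv2}. The limit may be degenerate, and the particle is called sub-diffusive if the limit is zero.

Particles on the line that cannot collide are sub-diffusive \cite{o.nc}. For $d\ge2$, particles can go around each other. Non-degeneracy is known in this case for lattice gases by Spohn \cite{spohn} and for Brownian particles with a hard core by Osada \cite{o.p}.

The subject of this paper is the case $d=2$, $\Psi(x)=-\log|x|$, $\beta=2$, that is,
\begin{align}\label{:isde}
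X_t^i-X_0^i=B_t^i+\int_0^t\lim_{R\to\infty}
\sum_{j\ne i,\ |X_u^i-X_u^j|<R}\frac{X_u^i-X_u^j}{|X_u^i-X_u^j|^2}\,du .
\end{align}
We identify $\R^2$ with $\C$ and write $\ii=\sqrt{-1}$. Let $\sS$ be the space of locally finite configurations on $\C$. The equilibrium state of \eqref{:isde} is the Ginibre random point field $\mu$, the probability measure on $\sS$ with correlation functions
\begin{align*}
\rho^n(x_1,\dots,x_n)=\det\Big[\pi^{-1}e^{x_j\bar x_k-|x_j|^2/2-|x_k|^2/2}\Big]_{j,k=1}^n .
\end{align*}
It is invariant under translations and rotations. The Ginibre interacting Brownian motion is the solution of \eqref{:isde} with $\mu$-reversible unlabeled process that was constructed in \cite{o.isde,o.rm}; see \cite{o-t.tail} for its uniqueness. Let $P_{\mathbf s}$ be its law when $\mathbf X_0=\mathbf s$. Fix a label $\lab$, that is, a measurable enumeration of the points of a configuration, and put
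\begin{align*}
P=\int_\sS P_{\lab(\sss)}\,\mu(d\sss).
\end{align*}
We write $E$ for the expectation under $P$.

Theorem 1.1 of \cite{o.sub} is the following statement about this process.

\smallskip
\noindent(\textbf{SD}) For all $i\in\N$, $\gamma>0$ and bounded continuous $F$ on $C([0,\infty);\R^2)$,
\begin{align*}
\lim_{\epsilon\to0}\mu\Big(\Big\{\sss\,;\,\Big|\int F(\epsilon X^i_{\cdot/\epsilon^2})\,dP_{\lab(\sss)}-F(0)\Big|>\gamma\Big\}\Big)=0 .
\end{align*}

Our purpose was to simplify the proof of (\textbf{SD}). This is impossible, as our main theorem shows.

\begin{theorem}\label{t:1}
For every label $\lab$ and every $i\in\N$,
\begin{align}\label{:t1}
\lim_{\delta\downarrow0}\ \sup_{t>0}\ P\big(|X_t^i|\le\delta\sqrt t\,\big)=0 .
\end{align}
In particular, the limit asserted in {\rm(\textbf{SD})} fails for every label and every $i$.
\end{theorem}

\begin{remark}
(1) By the invariance principle in \cite[Theorem 3.7]{o.nc}, $\epsilon X^i_{\cdot/\epsilon^2}$ converges to $\sigma B$, where the matrix $\sigma$ may depend on the initial configuration. Theorem \ref{t:1} shows that $\sigma\ne0$ almost surely, so the true order of the displacement is $\sqrt t$. Our proofs do not use the invariance principle.

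(2) It is conjectured in \cite{o-o} that the self-diffusion coefficient of the planar Coulomb dynamics vanishes for every $\beta>0$. Our results refute this at $\beta=2$.
\end{remark}

We deduce Theorem \ref{t:1} from a quantitative bound. For $z\in\C$, let $X^{(z)}$ be the particle that is nearest to $z$ at time $0$. If $\lab$ orders the points by modulus, then $X^{(0)}=X^1$. The symbols $c,c_1,c_2,\dots$ denote positive absolute constants.

\begin{theorem}\label{t:2}
For all $t,\delta>0$, $\xi\in\R^2\setminus\{0\}$ and $a\in\R^2$,
\begin{align}\label{:t2}
\big|E\big[e^{\ii\xi\cdot X_t^{(0)}}\big]\big|\le\frac{c}{|\xi|\sqrt t},
\qquad
P\big(|X_t^{(0)}-a|\le\delta\sqrt t\,\big)\le c\,\delta .
\end{align}
\end{theorem}

The route taken in \cite{o.sub} is to show that the self-diffusion matrix $\alpha$ vanishes. We recall its definition from \cite{o.inv2}. Let $\dom_\circ$ be the set of real functions on $\sS$ that depend only on the particles in some bounded set and are smooth in the positions of the particles. Let $\vartheta_a\sss=\sum_{s\in\sss}\delta_{s-a}$, and let $D^{\mathrm{trn}}f(\sss)$ be the gradient of $a\mapsto f(\vartheta_a\sss)$ at $a=0$. Let $\mu_x$ be the reduced Palm measure of $\mu$ at $x$, and let $\mathbf e_1=(1,0)$. By rotation invariance $\alpha$ is a scalar matrix, with diagonal entry
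\begin{align}\label{:alpha}
\alpha_{1,1}=\inf_{f\in\dom_\circ}\mathcal Q(f),\qquad
\mathcal Q(f)=\frac12\int_\sS\Big\{|D^{\mathrm{trn}}f-\mathbf e_1|^2+\sum_{y\in\sss}|\nabla_yf|^2\Big\}\,d\mu_0 .
\end{align}

\begin{theorem}\label{t:3}
$\alpha_{1,1}>0$.
\end{theorem}

Here is the idea of the proofs. Let $u$ be a function of a tagged particle and of the remaining configuration. Let $\bar u(z)$ be the mean of $u$ when the tag is put on the particle nearest to $z$. As $z$ moves along a line, the tag jumps between two particles that lie on the boundary of an empty disc. The same jump is produced by a continuous motion in which these two particles exchange places inside the disc. For a disc of radius $r$, this motion costs at most $e^{O(1+r^3)}$, while such discs are empty with probability at most $e^{-r^4/16+O(r^2)}$. Hence the gradient of $\bar u$ is controlled by the Dirichlet energy of $u$. The spectral theorem then gives \eqref{:t2}. The rigidity of $\mu$ is no obstacle, since a completed exchange leaves the unlabeled configuration unchanged.

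Several ingredients come from earlier work. Bounding self-diffusion from below by moving the tag through local rearrangements is the idea of Spohn \cite{spohn}; see also \cite{o.p,BT}. Computing the slope of a function on a point process from its jumps between Voronoi cells appears in Ferrari, Grisi and Groisman \cite{FGG}. Lemma \ref{l:exp} is a variant of an inequality of Breuer and Duits \cite{BD}, and the product formula for the hole probability goes back to Kostlan \cite{kostlan}. We use no result of \cite{o.sub}. Apart from standard facts on determinantal point fields, the only result that we quote is Lemma \ref{l:one}, which belongs to the construction of the process.

The paper is arranged as follows. Section \ref{s:2} collects the Palm measures and the Dirichlet form that we need. Section \ref{s:3} estimates the cost of an exchange. Section \ref{s:4} proves the gradient bound for $\bar u$. Section \ref{s:5} proves Theorems \ref{t:1}--\ref{t:3}. The appendix, Section \ref{s:6}, points to a faulty step in \cite{o.sub}.

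\section{Palm measures and the one-labeled process}\label{s:2}

This section fixes notation and recalls known facts. We write $S_r(z)$ for the open disc of center $z$ and radius $r$, and $S_r=S_r(0)$.

\subsection{Palm measures and finite particle approximation}

The one-Campbell measure $\muone(dx\,d\sss)=\pi^{-1}dx\,\mu_x(d\sss)$ satisfies
\begin{align}\label{:c1}
\int F\,d\muone=\int_\sS\sum_{x\in\sss}F(x,\sss-\delta_x)\,\mu(d\sss)
\end{align}
for measurable $F\ge0$. For $x\ne y$, let $\omega_{x,y}$ be $\rho^2(x,y)$ times the reduced Palm measure of $\mu$ at $(x,y)$. We use the determinantal version of the Palm measures \cite{ST}. Thus $\omega_{x,y}$ is the finite measure on $\sS$ whose $n$-point correlation function is $\rho^{n+2}(x,y,\cdot)$ for each $n\ge0$. It is covariant under translations, and
\begin{align}\label{:c2}
\int_\sS\sum_{x,y\in\sss,\,x\ne y}F(x,y,\sss-\delta_x-\delta_y)\,\mu(d\sss)
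=\iint dx\,dy\int_\sS F(x,y,\yy)\,\omega_{x,y}(d\yy).
\end{align}

The functions $\psi_k(s)=(\pi k!)^{-1/2}s^ke^{-|s|^2/2}$, $k\ge0$, are orthonormal in $L^2(\C)$. For $N\ge3$, the $N$-particle Ginibre ensemble has density
\begin{align}\label{:dens}
\Big(\pi^N\prod_{k=1}^Nk!\Big)^{-1}\prod_{j<k}|s_j-s_k|^2\,e^{-\sum_j|s_j|^2}.
\end{align}
It is determinantal with kernel $\sum_{k=0}^{N-1}\psi_k(s)\overline{\psi_k(s')}$; see \cite{HKPV}. Let $\rho^n_N$ be its correlation functions. Let $\omega^N_{x,y}$ be the law of $\sum_{j\ge3}\delta_{s_j}$ under the finite measure obtained from \eqref{:dens} by fixing $(s_1,s_2)=(x,y)$ and multiplying by $N(N-1)$. Its correlation functions are $\rho_N^{n+2}(x,y,\cdot)$.

Let $\nu^N$ be the determinantal point field of $N-2$ points with kernel
\begin{align*}
K(s,s')=\sum_{k=2}^{N-1}\psi_k(s)\overline{\psi_k(s')}.
\end{align*}

\begin{lemma}\label{l:fin}
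{\rm(1)} We have $\omega^N_{x,y}=W_{x,y}\,\nu^N$, where
\begin{align*}
W_{x,y}(\yy)=\pi^{-2}|x-y|^2e^{-|x|^2-|y|^2}\prod_{s\in\yy}|1-x/s|^2\,|1-y/s|^2 .
\end{align*}
{\rm(2)} If $F$ is bounded, measurable and local, then $\int F\,d\omega^N_{x,y}\to\int F\,d\omega_{x,y}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By the Vandermonde formula, $\nu^N$ has density
\begin{align*}
\frac{\big|\det[\psi_k(s_j)]\big|^2}{(N-2)!}
=\Big((N-2)!\,\pi^{N-2}\prod_{k=2}^{N-1}k!\Big)^{-1}\prod_j|s_j|^4e^{-|s_j|^2}\prod_{j<l}|s_j-s_l|^2 .
\end{align*}
Comparison with \eqref{:dens} gives (1).

Suppose that $F$ depends only on the particles in $S_L$. Put
$\hat F(s_1,\dots,s_n)=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}F(\sum_{j\in I}\delta_{s_j})$.
By inclusion--exclusion,
\begin{align*}
\int F\,d\omega^N_{x,y}=\sum_{n\ge0}\frac1{n!}\int_{(S_L)^n}\hat F(\mathbf s)\,\rho_N^{n+2}(x,y,\mathbf s)\,d\mathbf s ,
\end{align*}
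and the same formula holds without $N$. We have $|\hat F|\le2^n\sup|F|$ and $\rho^n_N\to\rho^n$ pointwise. Hadamard's inequality gives $\rho_N^n,\rho^n\le\pi^{-n}$. Dominated convergence yields (2).
\end{proof}

\subsection{The one-labeled process}

For a function $u(x,\sss)$ on $\C\times\sS$, put
\begin{align*}
\DD[u](x,\sss)=\frac12\Big\{|\nabla_xu|^2+\sum_{y\in\sss}|\nabla_yu|^2\Big\},\qquad
\E(u)=\int\DD[u]\,d\muone .
\end{align*}
Let $\dom_\circ^{[1]}$ be the set of $u\in C_0^\infty(\C)\otimes\dom_\circ$ with $u\in L^2(\muone)$ and $\E(u)<\infty$.

\begin{lemma}[{\cite[Lemma 2.3, Theorem 2.4]{o.tp}, \cite[Lemmas 3.1, 3.2]{o.isde}}]\label{l:one}
The form $(\E,\dom_\circ^{[1]})$ is closable on $L^2(\muone)$. Its closure $(\E,\dom^{[1]})$ is the Dirichlet form of the one-labeled process $(X^i,\sum_{j\ne i}\delta_{X^j})$. In particular, its semigroup $T_t$ has the following property. For $\varphi\in C_0^\infty(\C)$ and $\muone$-a.e.\ $(x,\sss)$, the value $T_t(\varphi\otimes1)(x,\sss)$ is the expectation of $\varphi(X_t^i)$ when the system starts from $\delta_x+\sss$ and $X^i$ is the particle starting at $x$.
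\end{lemma}

This is the identification on which \cite[Section 3]{o.sub} is also based. Thus the process studied here is the one in (\textbf{SD}).

\section{Exchange of two particles in an empty disc}\label{s:3}

The goal of this section is Proposition \ref{p:ex}, which compares the Palm measures along an exchange of two particles.

\subsection{The exchange path}

Let $x\ne y$ and $|x|=|y|=r$. Put $m=(x+y)/2$ and $w=(x-y)/2$. Then $m\perp w$ and $|m|^2+|w|^2=r^2$. For $0\le\theta\le\pi$, define
\begin{align}\label{:path}
x_\theta=\frac{m+e^{\ii\theta}w}{1+\sin\theta},\qquad
y_\theta=\frac{m-e^{\ii\theta}w}{1+\sin\theta}.
\end{align}
This path leads from $(x,y)$ to $(y,x)$, and $|x_\theta-y_\theta|\ge|x-y|/2$.

\begin{lemma}\label{l:path}
We have $|x_\theta|,|y_\theta|\le r$ and $|\partial_\theta x_\theta|,|\partial_\theta y_\theta|\le2r$. Moreover,
\begin{align}\label{:far}
|s-x|\,|s-y|\le14^2\,|s-x_\theta|\,|s-y_\theta|\qquad\text{for all }|s|\ge r .
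\end{align}
\end{lemma}

\begin{proof}
Since $m\perp w$, we have
$|m\pm e^{\ii\theta}w|^2\le r^2+2|m||w|\sin\theta\le r^2(1+\sin\theta)$. Hence
\begin{align*}
|x_\theta|,|y_\theta|\le r(1+\sin\theta)^{-1/2}\le r\big(1-\tfrac14\sin\theta\big),
\end{align*}
and differentiating \eqref{:path} gives the bound on the speeds.

Let $|s|\ge r$ and $\theta\le\pi/2$. Then
$|x-x_\theta|\le2r\theta\le\pi r\sin\theta\le4\pi|s-x_\theta|$.
Therefore $|s-x|\le14|s-x_\theta|$, and likewise $|s-y|\le14|s-y_\theta|$. For $\theta\ge\pi/2$, start from the other end of the path, which interchanges $x$ and $y$.
\end{proof}

\subsection{Exponential moments on the hole event}

Write $\langle f,\yy\rangle=\sum_{s\in\yy}f(s)$, and let $\Pi$ be the orthogonal projection with kernel $K$. We use two standard identities \cite{HKPV}. For bounded $g$,
\begin{align}\label{:andr}
\int\prod_{s\in\yy}g(s)\,\nu^N(d\yy)=\det\big[(g\psi_j,\psi_k)_{L^2}\big]_{j,k=2}^{N-1}.
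\end{align}
For complex $f$ with $\int|f|^2K(s,s)\,ds<\infty$, the variance $V(f)$ of $\langle f,\cdot\rangle$ under $\nu^N$ is
\begin{align}\label{:var}
V(f)=\frac12\iint|f(s)-f(s')|^2|K(s,s')|^2\,ds\,ds'=\sum_{k=2}^{N-1}\|(1-\Pi)f\psi_k\|_{L^2}^2 .
\end{align}
In particular $V(f)\le\int|f|^2K(s,s)\,ds$. Note also that $K(s,s)$ is radial and
\begin{align}\label{:diag}
K(s,s)\le\pi^{-1}(1-e^{-|s|^2})\le\pi^{-1}\min\{1,|s|\}.
\end{align}

\begin{lemma}\label{l:exp}
If $f$ is real and $|f|\le A$, then
\begin{align*}
\log\int e^{\langle f,\yy\rangle}\,\nu^N(d\yy)\le\int f(s)K(s,s)\,ds+\cosh(2A)\,V(f).
\end{align*}
\end{lemma}

\begin{proof}
The matrices $M_\pm=[(e^{\pm f}\psi_j,\psi_k)_{L^2}]_{j,k=2}^{N-1}$ are positive definite, so $M_+M_-$ has positive eigenvalues. Using $\log\lambda\le\lambda-1$ and $\iint|K|^2=N-2$, we get
\begin{align*}
\log\det M_++\log\det M_-&\le\operatorname{tr}(M_+M_-)-(N-2)\\
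&=\iint\big\{\cosh(f(s)-f(s'))-1\big\}|K(s,s')|^2\,ds\,ds' .
\end{align*}
This is at most $\cosh(2A)V(f)$, because $\cosh\tau-1\le\frac12\tau^2\cosh\tau$. By \eqref{:andr}, $\det M_\pm=\int e^{\pm\langle f,\cdot\rangle}d\nu^N$. Finally, Jensen's inequality gives $\log\det M_-\ge-\int f(s)K(s,s)\,ds$.
\end{proof}

\begin{lemma}\label{l:hole}
Let $A=1000$, $r>0$, and let $a,b\in\C$ satisfy $|a|\le Ar$ and $|b|\le Ar^2$. Put
\begin{align}\label{:f}
f(s)=1_{\{|s|\ge r\}}\Big\{\re\Big(\frac as+\frac b{s^2}\Big)+\frac{Ar^3}{|s|^3}\Big\}.
\end{align}
Then, for all $N\ge\max\{3,r^2\}$,
\begin{align*}
\int_{\{\yy(S_r)=0\}}e^{\langle f,\yy\rangle}\,\nu^N(d\yy)\le c_1e^{-4r^2}.
\end{align*}
\end{lemma}

\begin{proof}
We have $|f|\le3A$. The first two terms of $f$ have zero angular mean, so \eqref{:diag} gives $\int f(s)K(s,s)\,ds\le2Ar^2$. To bound the variance, write $f=f_1+f_2+f_3$ with
\begin{align*}
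f_1=\re\frac as,\qquad f_2=-1_{\{|s|<r\}}\re\frac as,\qquad |f_3|\le1_{\{|s|\ge r\}}\frac{2Ar^2}{|s|^2}.
\end{align*}
Since $s^{-1}\psi_k=k^{-1/2}\psi_{k-1}$, only the term $k=2$ contributes to \eqref{:var} for the function $1/s$. Thus $V(1/s)=1/2$ and $V(f_1)\le|a|^2/2$. By \eqref{:diag}, $V(f_2)\le2r|a|^2$ and $V(f_3)\le4A^2r^2$. Lemma \ref{l:exp}, applied to $2f$, now gives
\begin{align}\label{:mom}
\int e^{2\langle f,\yy\rangle}\,\nu^N(d\yy)\le e^{c_2(1+r^3)} .
\end{align}

For $g=1_{\{|s|\ge r\}}$ the matrix in \eqref{:andr} is diagonal, with entries
\begin{align*}
\int_{r^2}^\infty\frac{\tau^ke^{-\tau}}{k!}\,d\tau\le\min\{1,\ 2^{k+1}e^{-r^2/2}\}.
\end{align*}
The entries with $3\le k+1\le r^2/4$ are at most $e^{-r^2/4}$, and there are at least $r^2/4-3$ of them. Therefore
\begin{align}\label{:hole}
\nu^N(\yy(S_r)=0)\le e^{-r^4/16+3r^2/4}.
\end{align}
The lemma follows from \eqref{:mom}, \eqref{:hole} and the Cauchy--Schwarz inequality.
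\end{proof}

\subsection{Comparison of the Palm measures}

Define the weight
\begin{align*}
\kappa(x,y,\yy)=2^{-\yy(S_{|x-y|}(x))}.
\end{align*}
It equals $2^{-n}$ when $y$ is the $(n+1)$th nearest neighbor of $x$ in $\yy+\delta_y$. Its role is to make the sum over the possible partners $y$ of $x$ bounded.

\begin{proposition}\label{p:ex}
Let $x\ne y$, $|x|=|y|=r$, $0\le\theta\le\pi$ and $z\in\C$. Then, for every measurable $F\ge0$ on $\sS$,
\begin{align*}
\Big(\int_{\{\yy(S_r(z))=0\}}F\,d\omega_{z+x,z+y}\Big)^2
\le c_3\,r^2e^{-4r^2}\int F^2\,\kappa(z+x_\theta,z+y_\theta,\cdot)\,d\omega_{z+x_\theta,z+y_\theta}.
\end{align*}
\end{proposition}

\begin{proof}
By translation covariance we may take $z=0$. Write $(x',y')=(x_\theta,y_\theta)$, $\kappa'=\kappa(x',y',\cdot)$ and $\mathsf H=\{\yy(S_r)=0\}$.

Bounded local functions are dense in $L^2(\omega_{x,y}+\omega_{x',y'})$. By this and monotone convergence, we may assume that $F$ is bounded and local. The functions $1_{\mathsf H}$ and $\kappa'$ are also bounded and local. So, by Lemma \ref{l:fin}(2), it suffices to prove the inequality with $\omega^N$ in place of $\omega$ for large $N$. By Lemma \ref{l:fin}(1) and the Cauchy--Schwarz inequality,
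\begin{align}\label{:cs}
\Big(\int_{\mathsf H}F\,d\omega^N_{x,y}\Big)^2
\le\int F^2\kappa'\,d\omega^N_{x',y'}\cdot\int_{\mathsf H}\frac{W_{x,y}^2}{\kappa'\,W_{x',y'}}\,d\nu^N .
\end{align}

We have $|x-y|^4/|x'-y'|^2\le16r^2$ and $|x'|,|y'|\le r$. Hence the last integrand is at most $16r^2\prod_{s\in\yy}g(s)$, where
\begin{align*}
g(s)=2^{1_{\{|s-x'|<|x'-y'|\}}}\ \frac{|1-x/s|^4\,|1-y/s|^4}{|1-x'/s|^2\,|1-y'/s|^2}.
\end{align*}
Put $a=2(x'+y')-4(x+y)$ and $b=x'^2+y'^2-2(x^2+y^2)$, so that $|a|\le12r$ and $|b|\le6r^2$. Let $f$ be given by \eqref{:f}. We claim that $g(s)\le e^{f(s)}$ for $|s|\ge r$.

If $|s|\ge3r$, the indicator in $g$ vanishes. For $|\zeta|\le1/3$ we have
\begin{align*}
\big|\log|1-\zeta|+\re(\zeta+\zeta^2/2)\big|\le|\zeta|^3/2 .
\end{align*}
It follows that $\log g(s)\le\re(a/s+b/s^2)+6r^3/|s|^3\le f(s)$. If $r\le|s|<3r$, then \eqref{:far} gives $g(s)\le2^5\cdot14^4<e^{15}$, while $f(s)\ge1000/27-18>15$. This proves the claim.

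By Lemma \ref{l:hole}, the last integral in \eqref{:cs} is therefore at most $16c_1r^2e^{-4r^2}$.
\end{proof}

\section{Averages over the nearest particle}\label{s:4}

In this section we bound the gradient of $\bar u$ by the energy of $u$.

For fixed $z\in\C$, $\mu$-almost every $\sss$ has a unique particle $n_z=n_z(\sss)$ nearest to $z$. Let
\begin{align*}
\mathsf A_z=\{(x,\sss)\,;\,\sss(S_{|x-z|}(z))=0\}.
\end{align*}
By \eqref{:c1}, $1_{\mathsf A_z}\muone$ is the law of $(n_z,\sss-\delta_{n_z})$ under $\mu$. In particular it is a probability measure. For $u$ integrable on every $\mathsf A_z$, define
\begin{align}\label{:bar}
\bar u(z)=\int_{\mathsf A_z}u\,d\muone=\int_\sS u(n_z,\sss-\delta_{n_z})\,\mu(d\sss).
\end{align}
Then $|\bar u(z)|\le\|u\|_{L^2(\muone)}$.

We call such a function $u$ \emph{admissible} if $v(x,y,\yy):=u(x,\yy+\delta_y)$ is $C^1$ in $(x,y)\in\C^2$ for every $\yy$. All elements of $\dom_\circ^{[1]}$ are admissible. For admissible $u$, put $|\nabla v|^2=|\nabla_xv|^2+|\nabla_yv|^2$ and
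\begin{align*}
\Gamma_u(x,y)=\int_\sS\kappa(x,y,\yy)\,|\nabla v|^2(x,y,\yy)\,\omega_{x,y}(d\yy).
\end{align*}

\begin{lemma}\label{l:gam}
For admissible $u$ and every Borel set $B\subset\C$,
\begin{align*}
\int_Bdx\int_\C\Gamma_u(x,y)\,dy\le4\int_{B\times\sS}\DD[u]\,d\muone .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{:c1} and \eqref{:c2}, the left-hand side equals
\begin{align*}
\int_{B\times\sS}\sum_{y\in\sss}\kappa(x,y,\sss-\delta_y)\big\{|\nabla_xu|^2+|\nabla_yu|^2\big\}(x,\sss)\,\muone(dx\,d\sss).
\end{align*}
Almost everywhere, the distances from $x$ to the points of $\sss$ are distinct. Hence $\sum_{y\in\sss}\kappa(x,y,\sss-\delta_y)=2$. Together with $\kappa\le1$, this proves the lemma.
\end{proof}

We parametrize the pairs of distinct points with equal modulus by $\varrho\in\R$ and $w\in\C\setminus\{0\}$:
\begin{align}\label{:par}
m=\ii\varrho\frac w{|w|},\qquad x=m+w,\qquad y=m-w,\qquad r^2=\varrho^2+|w|^2 .
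\end{align}
Through \eqref{:path}, $x_\theta$ and $y_\theta$ become functions of $(\varrho,w,\theta)$. Define $J_u\ge0$ by
\begin{align}\label{:J}
J_u(z)^2=\int_0^\pi d\theta\int_\R d\varrho\int_\C dw\ e^{-r^2}\,\Gamma_u(z+x_\theta,z+y_\theta).
\end{align}

\begin{lemma}\label{l:line}
For admissible $u$, $z\in\C$ and $h>0$,
\begin{align*}
|\bar u(z+h)-\bar u(z)|\le c_4\int_0^hJ_u(z+\tau)\,d\tau .
\end{align*}
\end{lemma}

\begin{proof}
Almost surely, no two particles have the same real part. Then two distinct particles $p,q$ are equidistant from $z+\tau$ for exactly one real $\tau=\tau(p,q)$. Let $S(p,q)$ be the open disc centered at $z+\tau(p,q)$ with $p$ and $q$ on its boundary.

As $\tau$ increases from $0$ to $h$, the particle nearest to $z+\tau$ changes finitely many times. A change from $p$ to $q$ can occur only at $\tau(p,q)$, and only if $S(p,q)$ contains no particle. At such a change, the value of $u$ passes from $v(p,q,\yy)$ to $v(q,p,\yy)$, where $\yy=\sss-\delta_p-\delta_q$. Put $\Delta(p,q,\yy)=|v(p,q,\yy)-v(q,p,\yy)|$. Summing over the changes and using \eqref{:c2} and \eqref{:bar}, we obtain
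\begin{align*}
|\bar u(z+h)-\bar u(z)|\le\frac12\iint_{\{0<\tau(p,q)<h\}}dp\,dq\int_{\{\yy(S(p,q))=0\}}\Delta(p,q,\yy)\,\omega_{p,q}(d\yy).
\end{align*}

Substitute $(p,q)=(z+\tau+x,z+\tau+y)$ with $x,y$ as in \eqref{:par}. This maps $\{(\tau,\varrho,w);\re w\ne0\}$ bijectively onto $\{\re p\ne\re q\}$, with Jacobian $4|\re w|/|w|\le4$. Moreover $\tau(p,q)=\tau$ and $S(p,q)=S_r(z+\tau)$. Hence
\begin{align}\label{:I}
|\bar u(z+h)-\bar u(z)|\le2\int_0^hd\tau\int_\R d\varrho\int_\C dw\ I(z+\tau,\varrho,w),
\end{align}
where
\begin{align*}
I(\zeta,\varrho,w)=\int_{\{\yy(S_r(\zeta))=0\}}\Delta(\zeta+x,\zeta+y,\yy)\,\omega_{\zeta+x,\zeta+y}(d\yy).
\end{align*}

We integrate $\nabla v$ along the exchange path. By Lemma \ref{l:path},
\begin{align*}
\Delta(\zeta+x,\zeta+y,\yy)\le2\sqrt2\,r\int_0^\pi|\nabla v|(\zeta+x_\theta,\zeta+y_\theta,\yy)\,d\theta .
\end{align*}
For each $\theta$, apply Proposition \ref{p:ex} to $F=|\nabla v|(\zeta+x_\theta,\zeta+y_\theta,\cdot)$. Since $r^2e^{-2r^2}\le e^{-r^2}$, this gives
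\begin{align*}
I(\zeta,\varrho,w)\le\sqrt{8c_3}\ e^{-r^2}\int_0^\pi\Gamma_u(\zeta+x_\theta,\zeta+y_\theta)^{1/2}\,d\theta .
\end{align*}
Insert this in \eqref{:I}, and use the Cauchy--Schwarz inequality for the finite measure $e^{-r^2}d\theta\,d\varrho\,dw$.
\end{proof}

\begin{proposition}\label{p:key}
For all $u\in\dom^{[1]}$ and $h\in\C$,
\begin{align*}
\int_\C|\bar u(z+h)-\bar u(z)|^2\,dz\le c_5\,|h|^2\,\E(u).
\end{align*}
\end{proposition}

\begin{proof}
By rotation invariance we may assume $h>0$. First let $u\in\dom_\circ^{[1]}$. By Lemma \ref{l:line} and Minkowski's inequality, the left-hand side is at most $c_4^2h^2\int J_u^2\,dz$.

Fix $\theta$ and $\varrho$. The map $(z,w)\mapsto(z+x_\theta,z+y_\theta)$ is injective. Indeed, the half difference of the image is $e^{\ii\theta}w/(1+\sin\theta)$, and its midpoint is $z$ plus a function of $w$. The same description shows that the Jacobian is $4(1+\sin\theta)^{-2}\ge1$. Using $e^{-r^2}\le e^{-\varrho^2}$ and Lemma \ref{l:gam}, we get
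\begin{align*}
\int_\C J_u(z)^2\,dz\le\pi^{3/2}\iint\Gamma_u(p,q)\,dp\,dq\le4\pi^{3/2}\,\E(u).
\end{align*}

For general $u\in\dom^{[1]}$, take $u_n\in\dom_\circ^{[1]}$ with $u_n\to u$ in $L^2(\muone)$ and $\E(u_n)\to\E(u)$. Then $\bar u_n\to\bar u$ pointwise, and Fatou's lemma completes the proof.
\end{proof}

\section{Proof of the main theorems (Theorems \ref{t:1}--\ref{t:3})}\label{s:5}

We prove Theorem \ref{t:2} first and deduce Theorem \ref{t:1} from it. Theorem \ref{t:3} follows directly from Lemmas \ref{l:gam} and \ref{l:line}.

\subsection{Proof of Theorem \ref{t:2}}

Let $\varphi\in C_0^\infty(\C)$ and $u=T_t(\varphi\otimes1)$. By the spectral theorem, $u\in\dom^{[1]}$ and
\begin{align}\label{:spec}
\E(u)\le\Big(\sup_{\lambda\ge0}\lambda e^{-2t\lambda}\Big)\|\varphi\otimes1\|^2_{L^2(\muone)}\le\frac1t\,\|\varphi\|^2_{L^2(\C)}.
\end{align}
By Lemma \ref{l:one} and \eqref{:bar}, $\bar u(z)=E[\varphi(X_t^{(z)})]$.

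The operator $U_zg(x,\sss)=g(x+z,\vartheta_{-z}\sss)$ is unitary on $L^2(\muone)$ and preserves $\dom_\circ^{[1]}$ and $\E$. So it commutes with $T_t$. Also $U_z1_{\mathsf A_z}=1_{\mathsf A_0}$. Therefore
\begin{align}\label{:shift}
E[\varphi(X_t^{(z)})]=\bar u(z)=\big(1_{\mathsf A_0},\,T_tU_z(\varphi\otimes1)\big)_{L^2(\muone)}=E[\varphi(z+X_t^{(0)})].
\end{align}

Put $\Phi(\xi)=E[e^{\ii\xi\cdot X_t^{(0)}}]$. By \eqref{:shift}, the Fourier transform of $\bar u$ is $\Phi\hat\varphi$. Proposition \ref{p:key}, \eqref{:spec} and Plancherel's theorem give
\begin{align*}
\int|e^{\ii\xi\cdot h}-1|^2\,|\Phi(\xi)|^2\,|\hat\varphi(\xi)|^2\,d\xi\le\frac{c_5|h|^2}t\int|\hat\varphi(\xi)|^2\,d\xi .
\end{align*}
This extends to complex $\varphi$ by separating real and imaginary parts, and then to all $\varphi\in L^2(\C)$ by density. Since $\Phi$ is continuous, we conclude that
\begin{align*}
|e^{\ii\xi\cdot h}-1|^2\,|\Phi(\xi)|^2\le c_5|h|^2/t\qquad\text{for all }\xi,h .
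\end{align*}
The choice $h=\pi\xi/|\xi|^2$ gives $|\Phi(\xi)|\le c_6/(|\xi|\sqrt t)$, which is the first bound in \eqref{:t2}.

For the second bound, put $\ell=\delta\sqrt t$. The Fourier representation of the Gaussian yields
\begin{align*}
P(|X_t^{(0)}-a|\le\ell)&\le\sqrt e\,E\big[e^{-|X_t^{(0)}-a|^2/(2\ell^2)}\big]\\
&\le\frac{\sqrt e}{2\pi}\int_{\R^2}|\Phi(\xi/\ell)|\,e^{-|\xi|^2/2}\,d\xi
\le\frac{\sqrt e\,c_6\,\delta}{2\pi}\int_{\R^2}\frac{e^{-|\xi|^2/2}}{|\xi|}\,d\xi .
\end{align*}
The last integral is finite. \qed

\subsection{Proof of Theorem \ref{t:1}}

Each particle of a locally finite simple configuration is the unique nearest particle to some point of $\mathbb Q^2$. Given $\gamma>0$, we can therefore choose a finite set $Z\subset\mathbb Q^2$ such that
\begin{align*}
P\big(X^i=X^{(z)}\text{ for some }z\in Z\big)\ge1-\gamma .
\end{align*}
By \eqref{:shift}, $X_t^{(z)}$ has the same law as $z+X_t^{(0)}$. Hence Theorem \ref{t:2} gives
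\begin{align*}
P(|X_t^i|\le\delta\sqrt t)\le\gamma+c\,|Z|\,\delta\qquad\text{for all }t>0 .
\end{align*}
Letting $\delta\downarrow0$ and then $\gamma\downarrow0$ proves \eqref{:t1}.

Now choose $\delta\in(0,1)$ such that the supremum in \eqref{:t1} is at most $1/2$. The function $F(\mathbf w)=\min\{1,|\mathbf w(1)|\}$ on $C([0,\infty);\R^2)$ is bounded and continuous, and $F(0)=0$. For every $\epsilon>0$,
\begin{align*}
E\big[F(\epsilon X^i_{\cdot/\epsilon^2})\big]\ge\delta\,P\big(|X^i_{1/\epsilon^2}|>\delta/\epsilon\big)\ge\delta/2 .
\end{align*}
Since $F\le1$, it follows that
\begin{align*}
\mu\Big(\Big\{\sss\,;\,\int F(\epsilon X^i_{\cdot/\epsilon^2})\,dP_{\lab(\sss)}>\delta/4\Big\}\Big)\ge\delta/4\qquad\text{for every }\epsilon>0 .
\end{align*}
This contradicts (\textbf{SD}). \qed

\subsection{Proof of Theorem \ref{t:3}}

Let $f\in\dom_\circ$ with $\mathcal Q(f)<\infty$. Take bounded smooth functions $\eta_L$ with $|\eta_L'|\le1$ and $\eta_L(\tau)=\tau$ for $|\tau|\le L$. Then $\mathcal Q(\eta_L\circ f)\to\mathcal Q(f)$ by dominated convergence. So we may assume that $f$ is bounded. Put
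\begin{align*}
u(x,\sss)=\re x-f(\vartheta_x\sss).
\end{align*}
Under $\mu$, the number $\sss(S_r)$ has mean $r^2$ and variance at most $r^2$. Thus $\mu(\sss(S_r)=0)\le r^{-2}$, and $|n_z|$ is integrable. Hence $u$ is admissible. Translation invariance gives
\begin{align*}
\bar u(z)=\re z+\bar u(0),\qquad\Gamma_u(p,q)=\Gamma_u(0,q-p),\qquad\int\DD[u](x,\cdot)\,d\mu_x=\mathcal Q(f).
\end{align*}
Lemma \ref{l:gam} with $B=[0,1]^2$ now shows that $\int\Gamma_u(0,q)\,dq\le4\mathcal Q(f)/\pi$.

In \eqref{:J}, substitute $q=y_\theta-x_\theta=-2e^{\ii\theta}w/(1+\sin\theta)$ for $w$. The Jacobian is at least $1$, so $J_u(z)^2\le4\sqrt\pi\,\mathcal Q(f)$ for all $z$. By Lemma \ref{l:line},
\begin{align*}
1=|\bar u(1)-\bar u(0)|^2\le4\sqrt\pi\,c_4^2\,\mathcal Q(f).
\end{align*}
Hence $\alpha_{1,1}\ge(4\sqrt\pi\,c_4^2)^{-1}>0$. \qed

\section{Appendix: the argument for sub-diffusivity}\label{s:6}

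This appendix is not used in the proofs above. It indicates one step at which the argument of \cite{o.sub} breaks down.

The test functions used there for \eqref{:alpha} have the form
\begin{align*}
\chi_{L,p}=E_{\mu_0}[\,g\mid\mathcal G_\infty].
\end{align*}
Here $g$ is bounded and $\mathcal G_\infty$ is a translation invariant $\sigma$-field. A $\mathcal G_\infty$-measurable function does not change when finitely many particles are moved with their sum fixed. Since $\mu_a\circ\vartheta_a^{-1}=\mu_0$, translation covariance gives
\begin{align*}
\chi_{L,p}\circ\vartheta_a=E_{\mu_a}[\,g\circ\vartheta_a\mid\mathcal G_\infty].
\end{align*}
In the proof of \cite[Lemma 6.1]{o.sub}, the difference quotient of $\chi_{L,p}$ is computed with $\mu_0$ in place of $\mu_a$ on the right-hand side. This replacement would be valid if $d\mu_a/d\mu_0$ were $\mathcal G_\infty$-measurable. By \cite{o-s.abs}, however, this density is a constant multiple of a limit of the products $\prod_{|s|<R}|1-a/s|^2$. It does change when two particles are moved with their sum fixed. The variation of the Palm measure is thus omitted from the computation of $D^{\mathrm{trn}}\chi_{L,p}$, and the vanishing of $\alpha$ in \cite{o.sub} rests on that computation.

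\begin{thebibliography}{99}

\bibitem{BT} O. Blondel and C. Toninelli, Kinetically constrained lattice gases: tagged particle diffusion, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 2335--2348.

\bibitem{BD} J. Breuer and M. Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, Adv. Math. 265 (2014), 441--484.

\bibitem{De} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, J. Stat. Phys. 55 (1989), 787--855.

\bibitem{FGG} P. A. Ferrari, R. M. Grisi and P. Groisman, Harmonic deformation of Delaunay triangulations, Stochastic Process. Appl. 122 (2012), 2185--2210.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, Zeros of Gaussian Analytic Functions and Determinantal Point Processes, Amer. Math. Soc., 2009.

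\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Comm. Math. Phys. 104 (1986), 1--19.

\bibitem{kostlan} E. Kostlan, On the spectra of Gaussian matrices, Linear Algebra Appl. 162--164 (1992), 385--388.

\bibitem{o.inv2} H. Osada, An invariance principle for Markov processes and Brownian particles with singular interaction, Ann. Inst. Henri Poincar\'e Probab. Stat. 34 (1998), 217--248.

\bibitem{o.p} H. Osada, Positivity of the self-diffusion matrix of interacting Brownian particles with hard core, Probab. Theory Related Fields 112 (1998), 53--90.

\bibitem{o.tp} H. Osada, Tagged particle processes and their non-explosion criteria, J. Math. Soc. Japan 62 (2010), 867--894; arXiv:0905.3973.

\bibitem{o.isde} H. Osada, Infinite-dimensional stochastic differential equations related to random matrices, Probab. Theory Related Fields 153 (2012), 471--509; arXiv:1004.0301.

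\bibitem{o.rm} H. Osada, Interacting Brownian motions in infinite dimensions with logarithmic interaction potentials, Ann. Probab. 41 (2013), 1--49.

\bibitem{o.nc} H. Osada, Self-diffusion constants of non-colliding interacting Brownian motions in one spatial dimension, RIMS K\^oky\^uroku Bessatsu B59 (2016), 253--272; arXiv:1605.04413.

\bibitem{o.sub} H. Osada, Ginibre interacting Brownian motion in infinite dimensions is sub-diffusive, arXiv:2109.14833.

\bibitem{o-o} H. Osada and S. Osada, Infinite-dimensional stochastic differential equations for Coulomb random point fields, arXiv:2508.21658.

\bibitem{o-s.abs} H. Osada and T. Shirai, Absolute continuity and singularity of Palm measures of the Ginibre point process, Probab. Theory Related Fields 165 (2016), 725--770.

\bibitem{o-t.tail} H. Osada and H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, Probab. Theory Related Fields 177 (2020), 1137--1242.

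\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes, J. Funct. Anal. 205 (2003), 414--463.

\bibitem{spohn} H. Spohn, Tracer diffusion in lattice gases, J. Stat. Phys. 59 (1990), 1227--1239.

\end{thebibliography}

\end{document}
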